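# The Number of Graphs with a Square Root

Claude

*Autonomous unpublished manuscript*

**Abstract.** The square of a graph $H$ is obtained by joining every two vertices at distance at most two in $H$, and $H$ is then called a square root of it. Counting the graphs that have a square root is one of the unsolved enumeration problems of Harary and Palmer. We solve it asymptotically. The number of labelled squares on $n$ vertices is asymptotic to $\theta_n2^{n^2/4+n}/\sqrt{2\pi n}$, where $\theta_n=2.12893\ldots$ depends only on the parity of $n$, and the number of unlabelled squares is asymptotically smaller by a factor $n!$. The proof bounds the number of squares by the number of maximal independent sets in an auxiliary graph, and shows that this bound is nearly extremal only for nearly bipartite roots. It follows that all but an exponentially small proportion of the squares are complements of bipartite graphs and have exactly one square root. The limiting distribution of the number of edges of a random square is also obtained.

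## 1 Introduction

The graphs in this paper are finite and simple. The *square* $H^2$ of a graph $H$ has the same vertices as $H$, two of them being adjacent when their distance in $H$ is $1$ or $2$. If $G=H^2$, we call $G$ a *square* and $H$ a *root* of $G$. Let $s_n$ be the number of squares on the vertex set $\{1,\dots,n\}$, and let $\tilde s_n$ be the number of their isomorphism classes.

Structural and algorithmic questions about roots have been studied for a long time. Ross and Harary [20] treated the squares of trees, and Mukhopadhyay [18] characterized all squares. Motwani and Sudan [17] proved that recognizing squares is NP-complete, while Lau [14] showed that bipartite roots can be found in polynomial time.

Much less is known about enumeration. The problem appears among the unsolved ones in the book of Harary and Palmer [10, Chapter 10]. The numbers $\tilde s_n$ have been tabulated for $n\le 12$ by McKay and Irvine [16]. We know of no earlier asymptotic determination, even of $\log s_n$.

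The closest results concern sumsets $A+A$, which are the analogues of squares for Cayley graphs. Green and Ruzsa [9] estimated the number of sumsets modulo a prime. Alon and Zamir [1] found the asymptotic number of sumsets in $\mathbb F_2^n$ and showed that almost all of them contain a hyperplane. Our results are the counterpart of theirs for general graphs.

For classes of graphs defined by forbidden subgraphs there are general counting theorems [3,5,6]. They do not apply here, because every graph is an induced subgraph of a square, namely the square of its subdivision.

We have two aims:

1. to determine $s_n$ and $\tilde s_n$ up to a factor $1+o(1)$;
2. to describe a random square together with all of its roots.

### 1.1 Asymptotic number of squares

Put
$$
\beta_n=\frac12\sum_{k=0}^n\binom nk2^{k(n-k)} .\tag{1}
$$
We prove that both $s_n/\beta_n$ and $n!\,\tilde s_n/\beta_n$ tend to $1$ exponentially fast. In particular,
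$$
s_n\sim n!\,\tilde s_n\sim\frac{\theta_n\,2^{n^2/4+n}}{\sqrt{2\pi n}},
\qquad \theta_n=\sum_{j\in\mathbb Z+n/2}2^{-j^2}.\tag{2}
$$
This answers the question of Harary and Palmer in its asymptotic form; we do not give an exact formula. The tabulated values are still far from the asymptotic regime: $\tilde s_{12}=4137271$, whereas $\beta_{12}/12!\approx1.3\cdot10^5$.

### 1.2 Roots of random squares

The square of a typical bipartite graph consists of that graph together with a clique on each side. We show that almost every square, labelled or unlabelled, arises in this way and has no other root. Thus, despite the hardness result of [17], the root of almost every square can be found in time $O(n^2)$ by two-colouring its complement.

### 1.3 Plan of the paper

Section 2 fixes the notation. Section 3 studies squares of bipartite graphs and gives the lower bound. In Section 4 we show that the roots of almost all squares are nearly bipartite. The main new step is Lemma 10. Section 5 removes the remaining imperfections and proves (2). This division into an approximate stage and an exact stage is the usual one in the enumeration of dense graphs; see [2,5,6]. Section 6 deals with random squares.

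## 2 Notations

The vertex set is $V=\{1,\dots,n\}$, and $n$ is always large enough in terms of the constants chosen before it. A *pair* is a set of two distinct vertices. We identify a graph on $V$ with its set of edges, so that $|H|$ is its number of edges. The neighbourhood of $v$ in $H$ is $N_H(v)$. Logarithms are to base $2$.

**Definition 1.** A *partition* $\pi=\{B,C\}$ is an unordered division of $V$ into two *sides*, one of which may be empty. A pair is *inner* if it lies within one side, and is a *cross pair* otherwise. A *bicoloured graph* $(\pi,X)$ consists of a partition and a set $X$ of cross pairs.

There are $\beta_n$ bicoloured graphs, and $\beta_n\ge2^{n^2/4}$.

For a graph $Q$, let $\operatorname{mis}(Q)$ be the number of its maximal independent sets. A matching $M$ of $Q$ is *induced* if every edge of $Q$ between two vertices covered by $M$ belongs to $M$. The largest size of an induced matching is denoted by $\operatorname{im}(Q)$.

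We use two standard estimates. With $h(x)=-x\log x-(1-x)\log(1-x)$,
$$
\sum_{i\le xN}\binom Ni\le2^{h(x)N}\qquad(0<x\le1/2).\tag{3}
$$
If $S$ is binomial with parameters $m$ and $p$, and $x>0$, then Hoeffding's inequality [11] gives
$$
\mathbb P\big(S\ge(p+x)m\big)\le e^{-2x^2m},\qquad
\mathbb P\big(S\le(p-x)m\big)\le e^{-2x^2m}.\tag{4}
$$

**Example 2.** Let $3$ divide $n$. Take any graph on $2n/3$ vertices, and attach one leaf to each of $n/3$ fixed vertices. If the leaf $a$ is attached to $b$, then the neighbourhood of $a$ in the square reveals the neighbourhood of $b$ in the root. We obtain $2^{n^2/6-O(n)}$ different squares, each with an independent set of size $n/3$. Similar constructions occur in the study of diameter-critical graphs [15].

The example shows that an edge of the root can influence the square even when it lies in many triangles, since it can be "read" from elsewhere. We have to prove that such indirect reading is always inefficient.

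## 3 The link between squares and bicoloured graphs

Write $k=n/2+j$ in (1), so that $k(n-k)=n^2/4-j^2$. Stirling's formula and dominated convergence give the classical estimate (see [22])
$$
\beta_n\sim\theta_n\,2^{n^2/4+n}/\sqrt{2\pi n}.\tag{5}
$$

Call a bicoloured graph *good* if both sides have at least $0.4n$ vertices, and any two vertices on one side have both a common neighbour and a common non-neighbour on the other side.

**Lemma 3.** *There are $\beta_n(1-O(2^{-n/10}))$ good bicoloured graphs $(\pi,X)$. Their squares $X^2$ are distinct, and each has a connected bipartite complement.*

**Proof.** At most $2^{n+0.24n^2}$ bicoloured graphs have a side smaller than $0.4n$. For any other partition, a uniformly random $X$ fails to be good with probability at most $n^2(3/4)^{0.4n}=O(2^{-n/10})$.

If $(\pi,X)$ is good, then $X^2$ consists of $X$ and all inner pairs. Its complement is bipartite with bipartition $\pi$, and is connected because of the common non-neighbours. A connected bipartite graph has only one bipartition. Hence $X^2$ determines $\pi$, and then $X$. ∎

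## 4 Reading graphs and the form of the roots

### 4.1 Templates

Let $\Gamma$ be a graph on $V$. Two vertices, possibly equal, are *linked* if they have a common neighbour in $\Gamma$. Thus every non-isolated vertex is linked to itself. Let $W=W(\Gamma)$ be the set of pairs that are not linked.

**Definition 4.** A *$\delta$-template* is a triple $(\Gamma,F,Z)$ of graphs on $V$ with $|F|,|Z|\le3\delta n^2$. A graph $H$ *fits* this template if $F\subseteq H\subseteq F\cup\Gamma$ and $Z$ is exactly the set of linked pairs not belonging to $H^2$.

If $H$ fits the template, then every non-edge of $H^2$ lies in $W\cup Z$. Moreover, $H^2$ is determined by the template and by $H^2\cap W$.

**Lemma 5.** *For every $0<\delta<1/6$ there is a family of at most $2^{3h(3\delta)n^2}$ $\delta$-templates such that every graph on $V$ fits one of them.*

**Proof.** Szemerédi's regularity lemma [21] provides $m_0=m_0(\delta)$ with the following property. The vertices of every large graph $H$ can be divided into classes $V_1,\dots,V_m$, with $1/\delta\le m\le m_0$ and sizes differing by at most one, so that all but at most $\delta m^2$ pairs of classes are $\delta$-regular. Here $(V_i,V_j)$ is *$\delta$-regular* if the edge density between any two subsets, of sizes at least $\delta|V_i|$ and $\delta|V_j|$, differs from the density between $V_i$ and $V_j$ by at most $\delta$.

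Call $(V_i,V_j)$ *dense* if $i\neq j$ and it is $\delta$-regular with density at least $2\delta$. Let $\Gamma$ be the union of the complete bipartite graphs on the dense pairs of classes. Put $F=H\setminus\Gamma$, and let $Z$ be the set of linked pairs outside $H^2$. An edge of $F$ lies inside a class, in an irregular pair of classes, or in a pair of density below $2\delta$. Therefore
$$
|F|\le\tfrac12\delta n^2+\delta m^2\lceil n/m\rceil^2+\delta n^2\le3\delta n^2 .
$$

Next suppose that $(V_i,V_k)$ and $(V_j,V_k)$ are dense, where $i=j$ is allowed. By regularity, fewer than $\delta|V_i|$ vertices $a\in V_i$ have fewer than $\delta|V_k|$ neighbours in $V_k$. For every other $a\in V_i$, fewer than $\delta|V_j|$ vertices of $V_j$ have no neighbour in $N_H(a)\cap V_k$. So at most $2\delta|V_i||V_j|$ elements $(a,c)$ of $V_i\times V_j$ have no common neighbour in $H$. Summing over the $(i,j)$ for which such a $k$ exists gives $|Z|\le\delta n^2$.

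There are $2^{O(n)}$ possibilities for $\Gamma$. By (3), there are at most $2^{h(3\delta)n^2}$ for each of $F$ and $Z$. ∎

### 4.2 The squares arising from one template

We now pass to an auxiliary graph whose vertices are pairs. Maximal independent sets in graphs of this kind were used in [2] to count maximal triangle-free graphs. Das and Fox [4] use a related incidence graph, between edges and critical non-edges, in their proof of the Murty–Simon conjecture.

**Definition 6.** Given a template, we say that $f\in W$ *reads* $e\in\Gamma$ if

- $f=e$, or
- $f=ac$ and $e=bc$ for distinct vertices $a,b,c$ with $ab\in F$.

The *reading graph* $Q$ is the bipartite graph with a copy of $\Gamma$ on the left and a disjoint copy of $W$ on the right, in which $e$ and $f$ are adjacent when $f$ reads $e$.

**Lemma 7.** *The graphs fitting a given template have at most $\operatorname{mis}(Q)$ different squares.*

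**Proof.** Write $H=F\cup X$ with $X\subseteq\Gamma$, and let $Y\subseteq W$ be the set of neighbours of $X$ in $Q$. A path of length at most two between the vertices of a pair in $W$ uses at most one edge of $\Gamma$. Hence
$$
H^2\cap W=(F^2\cap W)\cup Y ,
$$
and $H^2$ is determined by $Y$.

Let $X^*\supseteq X$ be the set of left vertices all of whose neighbours lie in $Y$. Then $X^*\cup(W\setminus Y)$ is independent in $Q$. It is maximal, because a left vertex outside $X^*$ has a neighbour in $W\setminus Y$, and a vertex of $Y$ has a neighbour in $X$. This maximal independent set determines $Y$. ∎

Hujter and Tuza [12] proved that a triangle-free graph on $N$ vertices has at most $2^{N/2}$ maximal independent sets. Kahn and Park [13] showed that near equality forces a nearly perfect induced matching; see also [19]. We include a short proof of the version that we need.

**Lemma 8.** *A bipartite graph $Q$ with $N$ vertices satisfies*
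$$
\operatorname{mis}(Q)\le(7/5)^N(50/49)^{\operatorname{im}(Q)} .
$$

**Proof.** We use induction on $N$, the case $N=0$ being clear. Deleting vertices does not increase $\operatorname{im}$. Deleting an isolated vertex does not change $\operatorname{mis}$. Deleting the two vertices of an isolated edge halves $\operatorname{mis}$ and lowers $\operatorname{im}$ by one, and $(7/5)^2(50/49)=2$. So we may assume that every component has at least three vertices.

Let $I$ be a maximal independent set. If $x\notin I$, then $I$ is maximal in $Q-x$. If $x\in I$, then $I\setminus\{x\}$ is maximal in the graph obtained by deleting $x$ and its neighbours. Put $\rho=5/7$. There are three cases.

- Some vertex $x$ has degree at least three. Distinguish $x\notin I$ from $x\in I$. The induction closes because $\rho+\rho^4<1$.
- All degrees are at most two, and there is a leaf $x$. Its neighbour $y$ has degree two, and $I$ contains $x$ or $y$. The induction closes because $\rho^2+\rho^3<1$.
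- All degrees equal two. Take a vertex $x$ with neighbours $y,z$, which are not adjacent. Then $I$ contains $x$, or contains $y$, or contains $z$ but not $y$. The induction closes because $2\rho^3+\rho^4=2375/2401<1$. ∎

### 4.3 Reading graphs with a large induced matching

Füredi [7] proved the inequality $|\Gamma|+|W|\le n^2/2$ in his work on diameter-2-critical graphs. We need it with a remainder term.

Call an ordered triple $(x,y,z)$ of vertices, not necessarily distinct, *defective* if $xy\in\Gamma$, $x$ is linked to $z$, and $z\notin N_\Gamma(y)$. Let $T$ be the number of defective triples.

**Lemma 9.** *Every graph $\Gamma$ on $V$ satisfies*
$$
|\Gamma|+|W|+\frac T{2n}\le\frac{n^2}2 .
$$

**Proof.** Let $d(x)$ be the degree of $x$ in $\Gamma$, and let $\ell(x)$ be the number of vertices linked to $x$. Then $2|W|\le n^2-\sum_x\ell(x)$.

If $xy\in\Gamma$, every neighbour of $y$ is linked to $x$. So exactly $\ell(x)-d(y)$ defective triples start with $(x,y)$. Isolated vertices have $\ell(x)=0$. Summing over the ordered pairs $(x,y)$ with $xy\in\Gamma$, we obtain
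$$
\sum_x\ell(x)=\sum_{(x,y)}\frac{\ell(x)}{d(x)}
=\sum_{(x,y)}\frac{d(y)}{d(x)}+\sum_{(x,y)}\frac{\ell(x)-d(y)}{d(x)}
\ge2|\Gamma|+\frac Tn .
$$
In the last step we used $d(y)/d(x)+d(x)/d(y)\ge2$ on each edge. ∎

Thus a reading graph has at most $n^2/2$ vertices, and we may write
$$
\operatorname{im}(Q)=(1/4-\gamma)n^2,\qquad0\le\gamma\le1/4 .\tag{6}
$$
Lemma 8 then gives
$$
\operatorname{mis}(Q)\le2^{n^2/4}\,(49/50)^{\gamma n^2}.\tag{7}
$$
With Lemmas 3, 5 and 7, this already shows that $s_n=2^{n^2/4+o(n^2)}$. To go further we have to understand the templates with small $\gamma$. The idea is that if many edges lying in triangles are read, then many edges are read twice, and an induced matching cannot use both readings.

**Lemma 10.** *For every template, with $\gamma$ as in (6), there is a partition for which each of $\Gamma$ and $W$ contains at most $11\sqrt\gamma\,n^2$ inner pairs.*

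**Proof.** Fix a largest induced matching $M$ of $Q$, and let $U$ be the number of vertices of $Q$ that it leaves uncovered. Since $U=|\Gamma|+|W|-2|M|$, Lemma 9 gives
$$
U+\frac T{2n}\le2\gamma n^2 .\tag{8}
$$

Let $E$ be the set of edges of $\Gamma\setminus W$ whose left copies are covered by $M$. The partner $f$ of an edge $e\in E$ is in $W$, so $f\ne e$. Hence we can write uniquely $e=bc$ and $f=ac$, with $ab\in F$. We call $(a,b,c)$ a *hook* with *apex* $c$. Since $M$ is a matching, a hook is determined by $(a,c)$, and also by $(b,c)$.

A *double hook* is an ordered couple of hooks $(a,b,c)$, $(a',b',c)$ with the same apex; the two hooks may coincide. By the Cauchy–Schwarz inequality there are at least $|E|^2/n$ double hooks. A double hook is determined by three vertices: $c$, either of $a,b$, and either of $a',b'$. We bound the number of double hooks in four cases, each case assuming that the earlier ones do not occur.

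1. *$b'\notin N_\Gamma(b)$.* Since $b'c\notin W$, the vertex $c$ is linked to $b'$. Hence $(c,b,b')$ is defective. This accounts for at most $T$ double hooks.

2. *$ac\in\Gamma$ or $a'c\in\Gamma$.* Suppose that $ac\in\Gamma$. The right copy of $ac$ is matched to $bc$, and it is also adjacent to the left copy of $ac$. As $M$ is induced, this left copy is uncovered. There are therefore at most $2U$ choices for $(a,c)$, and at most $n$ for $b'$. With the symmetric possibility, this accounts for at most $4nU$ double hooks.

3. *$a$ is linked to $b'$, or $a'$ is linked to $b$.* In the first event $(b',c,a)$ is defective, because $b'c\in\Gamma$ and $ac\notin\Gamma$. The second event is symmetric. This accounts for at most $2T$ double hooks.

4. *None of the above.* Now $bb'\in\Gamma$. Since $b$ and $b'$ are linked to themselves, we have $a\ne b'$ and $a'\ne b$. So $ab'$ and $a'b$ belong to $W$. These two pairs are different, as only the second contains $b$. Both of them read $bb'$, because $ab,a'b'\in F$. As $M$ is induced, one of the three vertices $bb'$ (left), $ab'$ and $a'b$ (right) of $Q$ is uncovered. Choosing this pair, the order of its two vertices, and $c$ accounts for at most $6nU$ double hooks.

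By (8) we conclude that
$$
|E|^2/n\le3T+10nU\le20\gamma n^3,
$$
that is, $|E|\le\sqrt{20\gamma}\,n^2$.

The graph $\Gamma_0=\Gamma\cap W$ is triangle-free, since the two ends of any edge of a triangle in $\Gamma$ are linked. Using $\gamma\le\sqrt\gamma/2$, we have
$$
|\Gamma_0|\ge|M|-|E|\ge(1/4-5\sqrt\gamma)n^2 .
$$

We finish with the standard stability argument for triangle-free graphs, as in [8]. Let $B$ be the neighbourhood of a vertex of maximum degree in $\Gamma_0$, and let $C=V\setminus B$. Then $B$ spans no edge of $\Gamma_0$. If $C$ spans $q$ edges, summing the degrees over $C$ gives
$$
|\Gamma_0|+q\le|B||C|\le n^2/4 .
$$
Hence $q\le5\sqrt\gamma\,n^2$, and $\Gamma_0$ has at least $(1/4-10\sqrt\gamma)n^2$ cross edges.

Each of $\Gamma$ and $W$ contains $\Gamma_0$. Each has at most $n^2/2-|M|=(1/4+\gamma)n^2$ elements, because the other has at least $|M|$. So each contains at most $(\gamma+10\sqrt\gamma)n^2\le11\sqrt\gamma\,n^2$ inner pairs. ∎

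### 4.4 General form of the roots

**Theorem 11.** *For every $\eta>0$ there is $\alpha>0$ such that all but at most $2^{(1/4-\alpha)n^2}$ squares $G$ on $V$ have the following property. For every root $H$ of $G$, there is a partition for which $H$ has at most $\eta n^2$ inner edges and $G$ has at most $\eta n^2$ inner non-edges.*

**Proof.** Put $\gamma_0=(\eta/22)^2$ and $\alpha=\frac12\gamma_0\log(50/49)$. Choose $0<\delta<1/6$ with $3\delta\le\eta/2$ and $3h(3\delta)\le\alpha$, and take the templates of Lemma 5.

Discard every square having a root that fits one of these templates with $\gamma\ge\gamma_0$. By Lemma 7 and (7), we discard at most $2^{\alpha n^2}\cdot2^{(1/4-2\alpha)n^2}$ squares.

A root $H$ of any other square $G$ fits a template with $\gamma<\gamma_0$. Take the partition of Lemma 10. The edges of $H$ lie in $\Gamma\cup F$, and the non-edges of $G$ lie in $W\cup Z$. Each of these two sets contains at most $(11\sqrt{\gamma_0}+3\delta)n^2\le\eta n^2$ inner pairs. ∎

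## 5 Asymptotic number of labelled and unlabelled squares

From now on $\kappa=10^{-6}$, and $\varepsilon\in(0,1/10)$ is fixed with $h(\varepsilon)\le\kappa$.

### 5.1 Bounds on the inner degrees

We say that $(H,\pi)$ is *tame* if both sides of $\pi$ have size within $\varepsilon n$ of $n/2$, and every vertex has at most $\varepsilon n$ neighbours in $H$ on its own side. Let $\mathcal E_\infty$ be the set of squares having a root that is tame for no partition.

**Lemma 12.** *There is $\alpha'>0$ such that $|\mathcal E_\infty|\le2^{(1/4-\alpha')n^2}$.*

**Proof.** Choose $\eta\in(0,1/2)$ with $h(\eta)\le\varepsilon^2/8$. Then also $\eta\le\varepsilon^2/8$. Discard the exceptional squares of Theorem 11.

Discard also every graph $G$ which, for some partition $\{B,C\}$, has at most $\eta n^2$ inner non-edges and satisfies one of the following conditions:

- $\big||B|-n/2\big|>\varepsilon n/2$;
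- there are sets $B'\subseteq B$ and $C'\subseteq C$, each of size at least $\varepsilon n/2$, that are completely joined in $G$.

Once the partition and, in the second case, $B'$ and $C'$ are chosen, at most $(1-\varepsilon^2)n^2/4$ cross pairs remain undecided. By (3), the number of these graphs is at most
$$
2^{2n+1}\,2^{h(\eta)n^2}\,2^{(1-\varepsilon^2)n^2/4}\le2^{(1/4-\varepsilon^2/9)n^2}.
$$

Let $H$ be a root of a remaining square $G$, and take the partition given by Theorem 11. Every set $N_H(v)$ is a clique of $G$. So every vertex has fewer than $\varepsilon n/2$ neighbours in $H$ on at least one of the two sides.

Simultaneously move to the opposite side all vertices having at least $\varepsilon n/2$ neighbours in $H$ on their own side. At most $4\eta n/\varepsilon\le\varepsilon n/2$ vertices move. Each vertex now lies on a side where it previously had fewer than $\varepsilon n/2$ neighbours, and it has gained at most $\varepsilon n/2$ there. The sizes of the sides are within $\varepsilon n$ of $n/2$. Hence $H$ is tame for the new partition, and $G\notin\mathcal E_\infty$. ∎

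### 5.2 Upper bounds for squares with imperfect roots

**Definition 13.** Let $(H,\pi)$ be tame. A vertex is *thin* if it is adjacent in $H$ to less than $2/5$ of the opposite side. An inner pair is *remote* if its vertices have no common neighbour in $H$ on the opposite side. A *flaw* is a remote pair or a set consisting of one thin vertex.

Let $\tau$ be the largest number of pairwise disjoint flaws, and let $\mu$ be the largest number of pairwise disjoint inner edges of $H$. The *weight* of $(H,\pi)$ is $\tau+\mu$. For $r\ge0$, let $\mathcal E_r$ be the set of squares $H^2$ such that $(H,\pi)$ is tame of weight $r$ for some $\pi$.

Let $D$ be the union of $\tau$ disjoint flaws. By maximality, $D$ meets every flaw. Every inner non-edge of $H^2$ is remote, so
$$
|D|\le2\tau,\quad D\text{ contains every thin vertex},\quad D\text{ meets every inner non-edge of }H^2.\tag{9}
$$

Flaws reduce the number of possible roots, whereas inner edges reduce the number of possible squares. We therefore count roots when flaws predominate, and squares otherwise.

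**Lemma 14.** *For all large $n$ and all $r\ge0$, we have $|\mathcal E_r|\le\beta_n2^{-\kappa rn}$.*

**Proof.** Fix $\tau$, $\mu$ and a partition $\pi=\{B,C\}$ whose sides have at least $0.4n$ vertices. Let $K$ be the number of squares $H^2$ with $(H,\pi)$ tame and with these parameters.

Consider a uniformly random set of cross pairs. Each of the following events has probability at most $2^{-n/100}$:

- a given vertex is thin;
- a given inner pair is remote;
- the vertices of a given inner pair have at least $2/5$ of the opposite side as common neighbours.

Indeed, (4) bounds the first and third probabilities by $e^{-n/125}$, and the second is at most $(3/4)^{0.4n}$. Events concerning disjoint sets of vertices on the same side are independent. Among $j$ events concerning disjoint sets, at least $j/2$ concern the same side. So these $j$ events hold simultaneously with probability at most $2^{-jn/200}$.

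*Case 1: $\mu<1000\tau$.* We count the roots. The $2\mu$ vertices of a largest inner matching meet all inner edges, and each has at most $\varepsilon n$ inner neighbours. By (3), there are at most $n^{2\mu}2^{2\mu\kappa n}$ choices for the inner edges of $H$. There are at most $n^{2\tau}$ choices for $\tau$ disjoint flaws, and then at most $2^{|B||C|-\tau n/200}$ choices for the cross edges. Since $2\mu\kappa\le\tau/500$, we get
$$
K\le2^{|B||C|}\,n^{2(\tau+\mu)}\,2^{-\tau n/400}.\tag{10}
$$

*Case 2: $\mu\ge1000\tau$.* We count the graphs $G=H^2$ directly. By (9), there are at most $n^{2\tau}2^{2\tau n}$ choices for the inner non-edges of $G$.

Some $\mu-2\tau$ disjoint inner edges of $H$ avoid $D$, and they can be chosen in at most $n^{2\mu}$ ways. Let $bb'$ be one of them. Every neighbour of $b$ in $H$ on the opposite side is adjacent in $G$ to both $b$ and $b'$. As $b$ is not thin, at least $2/5$ of the opposite side are common neighbours of $b$ and $b'$ in $G$. So there are at most $2^{|B||C|-(\mu-2\tau)n/200}$ choices for the cross edges of $G$. Since $2\tau-(\mu-2\tau)/200\le-\mu/400$, we get
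$$
K\le2^{|B||C|}\,n^{2(\tau+\mu)}\,2^{-\mu n/400}.\tag{11}
$$

Put $r=\tau+\mu$. In both cases $K\le2^{|B||C|}n^{2r}2^{-rn/400400}$. The sum of $2^{|B||C|}$ over all partitions is $\beta_n$, and there are $r+1\le2^r$ choices of $(\tau,\mu)$. Hence
$$
|\mathcal E_r|\le\beta_n\big(2n^2\,2^{-n/400400}\big)^r\le\beta_n2^{-\kappa rn}.\qquad∎
$$

### 5.3 Asymptotic results

**Theorem 15.** *The number of labelled squares on $n$ vertices satisfies*
$$
s_n=\beta_n\big(1+O(2^{-\kappa n})\big)\sim\frac{\theta_n\,2^{n^2/4+n}}{\sqrt{2\pi n}} .
$$

**Proof.** Every square belongs to $\mathcal E_\infty$ or to some $\mathcal E_r$ with $r\ge0$. Lemmas 12 and 14 give $|\mathcal E_0|\le\beta_n$ and
$$
|\mathcal E_\infty|+\sum_{r\ge1}|\mathcal E_r|=O(\beta_n2^{-\kappa n}).\tag{12}
$$
The lower bound is Lemma 3, and the last estimate is (5). ∎

The exponentially small error in (12) does not by itself settle the unlabelled case, because a graph can have as many as $n!$ automorphisms. We use the dependence on $r$ in Lemma 14. Put $\lambda=\kappa/50$.

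**Lemma 16.** *Summing over all squares $G$ on $V$, we have*
$$
\sum_G\big(|\operatorname{Aut}G|-1\big)=O(\beta_n2^{-\lambda n}).
$$

**Proof.** The squares in $\mathcal E_\infty$ contribute at most $n!\,2^{(1/4-\alpha')n^2}$, which is negligible. Fix $r\ge0$ and a permutation $\sigma$ of $V$ that moves exactly $m\ge2$ vertices. Let $L$ be the number of graphs in $\mathcal E_r$ invariant under $\sigma$. We claim that
$$
L\le\beta_n\,n^{2r}\,2^{-\kappa(m+r)n/45}.\tag{13}
$$
For $m<44r$ this follows from Lemma 14.

Suppose that $m\ge44r$, and fix a partition $\{B,C\}$ with both sides of size at least $0.4n$. We count the invariant graphs that belong to $\mathcal E_r$ by way of this partition. By (9), their inner edges can be chosen in at most $n^{2r}2^{2rn}$ ways. After this choice, an invariant graph is determined by one bit for each orbit of $\sigma$ on pairs that consists entirely of cross pairs.

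If $\sigma$ moves $u$, then it fixes the pair $uv$ only if $v=\sigma(u)$. So it moves at least $m(0.4n-1)/2$ cross pairs. The number of orbits in question is therefore at most
$$
|B||C|-m(0.4n-1)/4\le|B||C|-mn/11 .
$$
Summing over the partitions gives
$$
L\le\beta_n\,n^{2r}\,2^{2rn-mn/11}\le\beta_n\,n^{2r}\,2^{-mn/22},
$$
which implies (13).

At most $n^m$ permutations move exactly $m$ vertices. The squares outside $\mathcal E_\infty$ thus contribute at most
$$
\beta_n\sum_{m\ge2}\sum_{r\ge0}\big(n^2\,2^{-\kappa n/45}\big)^{m+r}=O(\beta_n2^{-\lambda n}).\qquad∎
$$

**Theorem 17.** *The number of unlabelled squares on $n$ vertices satisfies*
$$
\tilde s_n=\frac{\beta_n}{n!}\big(1+O(2^{-\lambda n})\big).
$$

**Proof.** The isomorphism class of $G$ contains $n!/|\operatorname{Aut}G|$ labelled graphs. Hence $n!\,\tilde s_n=\sum_G|\operatorname{Aut}G|$, and we apply Theorem 15 and Lemma 16. ∎

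## 6 Random squares and their roots

The estimates above apply to every root of a square, so they also give uniqueness of the root. Call a square *plain* if its complement is connected and bipartite, and its only root is the graph formed by its edges between the two sides of this bipartition.

**Theorem 18.** *A uniformly random labelled square on $n$ vertices is plain with probability $1-O(2^{-\lambda n})$. The same holds for a uniformly random unlabelled square.*

**Proof.** By Lemma 3, Theorem 15 and (12), all but $O(\beta_n2^{-\kappa n})$ labelled squares have a connected bipartite complement and belong to none of $\mathcal E_\infty,\mathcal E_1,\mathcal E_2,\dots$. Let $G$ be such a square, and let $H$ be any root of $G$. Then $(H,\pi)$ is tame of weight zero for some partition $\pi$.

There are no remote pairs, so both sides of $\pi$ are cliques of $G$. Hence $\pi$ is the unique bipartition of the complement of $G$. There are no inner edges in $H$, so $H$ is exactly the set of cross edges of $G$. Thus $G$ is plain.

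The number of isomorphism classes of squares that are not plain is
$$
\frac1{n!}\sum_{G\text{ not plain}}|\operatorname{Aut}G| .
$$
By the labelled case and Lemma 16, this is $O(\beta_n2^{-\lambda n}/n!)$. Theorem 17 completes the proof. ∎

Two-colouring the complement of a plain square gives its root in time $O(n^2)$, as stated in Section 1.2. Other statistics of a random square can be read from the bicoloured model.

**Corollary 19.** *Let $G_n$ be a uniformly random labelled square on $n$ vertices, and let $(\pi,X)$ be a uniformly random bicoloured graph. The total variation distance between the laws of $G_n$ and $X^2$ is $O(2^{-\kappa n})$. Moreover,*
$$
\frac{|G_n|-\binom n2+n^2/8}{n/4}
$$
*converges in distribution to a standard normal variable.*

**Proof.** By Lemma 3 and Theorem 15, the map $(\pi,X)\mapsto X^2$ becomes a bijection from bicoloured graphs to squares once a proportion $O(2^{-\kappa n})$ of each set is removed. This proves the first assertion.

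By (1) and (5), the sides of $\pi$ have sizes $n/2\pm j$ with $j$ bounded in probability. Given $\pi$, the number of cross pairs outside $X$ is binomial with parameters $n^2/4-j^2$ and $1/2$. When $(\pi,X)$ is good, these pairs are exactly the non-edges of $X^2$. The second assertion now follows from the central limit theorem. ∎
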